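\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[a4paper, centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}

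\begin{document}

\title[Divergence of variational approximations]
{Divergence of the $p$-harmonic and exponential approximations for smooth data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On every closed manifold of sufficiently large dimension, and in every non-trivial homotopy class of maps to the circle, we find a $C^\infty$ metric for which the $p$-harmonic maps do not converge as $p\to+\infty$, even up to rotations. On a torus the metric can be taken conformally flat. The same construction yields a $C^\infty$ mechanical Hamiltonian on a flat torus for which the minimizers of Evans' exponential functional do not converge.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\cM,g)$ be a closed connected Riemannian manifold of dimension $N$, let $P$ be a closed $1$-form, and let $W$ be a function on $\cM$. We consider the two problems
\begin{gather}
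\min_w \int_{\cM} |P+dw|_g^p \, d\vol_g\,, \tag*{$(H)_p$}\label{f:H}\\
\min_w \int_{\cM} \exp\Big(k\big(\tfrac12|P+dw|_g^2+W\big)\Big)\, d\vol_g\,, \tag*{$(E)_k$}\label{f:E}
\end{gather}
where $w$ has zero mean. Both approximate variational problems in $L^\infty$, and their minimizers converge along subsequences as $p,k\to+\infty$. The question is whether the limit depends on the subsequence. We show that it may, although all the data are of class $C^\infty$.

We begin by recalling where this question comes from.

\subsection{Infinity harmonic maps to the circle.}
In a bounded Euclidean domain, the $p$-harmonic extensions of a Lipschitz boundary datum converge as $p\to+\infty$. Indeed, every limit is infinity harmonic \cite{BDM}, and Jensen's comparison principle \cite{Jen} leaves only one candidate.

On a closed manifold there is no boundary to compare on. If $P=du$ for a smooth map $u\colon\cM\to\T:=\R/\Z$, and $w_p$ solves \ref{f:H}, then $u+w_p$ is the $p$-harmonic map homotopic to $u$. In their analytic approach to Thurston's best Lipschitz maps, Daskalopoulos and Uhlenbeck proved that these maps subconverge, on any closed Riemannian manifold, to best Lipschitz maps \cite[Theorem~2.4]{DU}. They call the limits \emph{infinity harmonic}, and uniqueness up to rotations is among the conjectures listed in the last section of \cite{DU}, a paper whose main concern is hyperbolic manifolds.

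\subsection{Selection problems in weak KAM theory.}
Problem \ref{f:E} was introduced by Evans \cite{Ev}, on the flat torus and for general convex Hamiltonians, in order to construct critical subsolutions and Mather measures. The measures selected by this scheme were studied in \cite{GISY}, and its relationship with the Aubry set in \cite{TY}. Tran and Yu ask whether the whole sequence of minimizers converges \cite[Open Problem~1]{TY}. For two other classical schemes the answers are opposite. The vanishing discount approximation always converges \cite{DFIZ}. The vanishing viscosity approximation need not: see \cite{MNT} and the example of Liu, Tran and Yu discussed there.

Our approach is related to the fine structure of Aubry sets. Whitney \cite{Wh} found a $C^1$ function which is not constant on an arc of critical points. Functions of this kind were used by Burago, Ivanov and Kleiner \cite{BIK} and by Mather \cite{Ma} to build pathological metrics and Lagrangians of finite smoothness. For $C^\infty$ data, Fathi, Figalli and Rifford \cite{FFR} excluded the phenomenon on the part of the Aubry set made of equilibria and periodic orbits. We shall therefore work with aperiodic dynamics.

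\subsection{Notion of divergence.}
By the direct method and strict convexity, \ref{f:H} for $p\geq2$ and \ref{f:E} for $k>0$ have unique minimizers in $W^{1,2}(\cM)$. Comparison with $w=0$ and Jensen's inequality show that, for large $p$ and $k$, these minimizers are bounded in $W^{1,N+1}(\cM)$. Hence they are relatively compact in $C(\cM)$.

\begin{definition}
We say that \ref{f:H}, resp.\ \ref{f:E}, \emph{diverges} if its minimizers do not converge uniformly as $p$, resp.\ $k$, tends to $+\infty$ along the integers. Equivalently, two subsequences have uniform limits whose difference is not constant.
\end{definition}

Throughout, ``smooth'' means $C^\infty$.

\subsection{Overview of the results.}
We prove that there is an integer $N_0$ such that the following holds in every dimension $N\geq N_0$. Both statements come from Theorem~\ref{t:main}.

\smallskip
$\bullet$ {\it Evans' approximation.} For every $P\in\R^N\setminus\{0\}$ there is a smooth potential $W$ on the flat torus $\T^N$ such that \ref{f:E} diverges (Corollary~\ref{c:torus}). Thus the question in \cite{TY} has a negative answer already for smooth mechanical Hamiltonians.

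\smallskip
$\bullet$ {\it Infinity harmonic maps.} For every $\cM$ and every non-trivial homotopy class of maps to the circle, there is a smooth metric for which the class contains two infinity harmonic maps that do not differ by a rotation (Corollary~\ref{c:maps}). On $\T^N$ the metric can be taken conformally flat. So the uniqueness conjecture fails for general smooth metrics. We make no claim about hyperbolic metrics.

\smallskip
$\bullet$ {\it Method.} We construct a fractal loop, surrounded by walls at all scales, along which a prescribed increment of $w$ can be placed anywhere at no cost (Section~\ref{s:prel}). The walls are not given by a smooth function. They are detected by a smooth flow, which magnifies each scale in turn and then undoes the magnification (Section~\ref{s:flow}). This step uses the conjugation method of Anosov and Katok \cite{AK}, together with exponential distortion in the spirit of \cite{CF}.

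Next to the loop we place a sequence of rectifiable approximations, which alternately penalize an increment along the first and along the second half. An elliptic island gives each of them enough volume to dominate the integral for suitable values of $k$ (Section~\ref{s:pot}). Alternating dominance is also the mechanism behind the divergence of Gibbs measures at zero temperature in \cite{vER,CH}. Finally, the flow is turned into a Hamiltonian following Ma\~n\'e \cite{Mane}, and into a mechanical one through Nash's theorem, as done by Tao \cite{Tao} (Section~\ref{s:div}).

\subsection{Open problems.}
\begin{itemize}
\item[(i)] Our $N_0$ is very large, and we do not compute it. What is the least dimension in which divergence occurs for smooth data?
\item[(ii)] Can \ref{f:H} or \ref{f:E} diverge for real analytic data?
\item[(iii)] For a fixed smooth potential on $\T^N$, how large can the set of vectors $P$ for which \ref{f:E} diverges be?
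\end{itemize}

\section{Preliminary results}\label{s:prel}

The construction involves three large integers $b$, $d$, $M$, which are chosen in this order. Up to the end of Section~\ref{s:pot}, the letters $c$ and $C$ denote positive constants which may depend on $b$ and $d$, but \emph{not on $M$}, nor on the indices $j,J,m$.

\subsection{A function of Whitney type.}
Set $\e_0:=10^{-4}$. Let $\gamma\colon[0,1]\to\R^2$ run once, at constant speed and starting from $0$, around the triangle with vertices $0$, $(\frac12,\frac14)$, $(\frac14,\frac12)$. It meets the grid $(\Z\times\R)\cup(\R\times\Z)$ only at $0$. By Tietze's theorem and smoothing, there is a smooth $\Omega\colon\T^2\to\CC$ such that
\[
|\Omega-1|\leq\e_0\ \text{ on the grid},\qquad |\Omega(\gamma(\tau))-e^{2\pi \mathrm{i}\tau}|\leq\e_0\quad\forall\tau\in[0,1].
\]
Fix an integer $b\geq3$ with $5\Lip(\Omega)\leq2\e_0(b-2)$, and let
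\[
a_{-1}:=0,\qquad a_0:=1,\qquad a_{j+1}:=b\,a_j-a_{j-1}.
\]
If $b_*$ is the larger root of $x^2-bx+1$, then $a_j=b_*^j+b_*^{j-2}+\dots+b_*^{-j}$. Hence
\[
b_*^j\leq a_j\leq2b_*^j,\qquad (b-1)a_j\leq a_{j+1}\leq b\,a_j .
\]
We assume from now on that
\begin{equation}\label{f:d1}
2^d\geq C_1b,\qquad\text{where } C_1:=2\Lip(\gamma)+6/\e_0,
\end{equation}
and we set $\lambda:=b_*2^{-d}<\frac12$.

Let $\cY:=\T\times(\T^2)^d$, with points $y=(\theta,y_1,\dots,y_d)$. We define functions $u_l\colon\cY\to\CC$ by
\[
u_0:=e^{2\pi \mathrm{i}\theta},\qquad u_{jd+i}:=\Omega(a_jy_i)\quad(j\geq0,\ 1\leq i\leq d).
\]
One may think of them as a train of gears, each of which should turn twice as fast as the previous one. The failure of this rule at level $j$ is measured by
\[
D_j(y):=\max_{jd\leq l<(j+1)d}D(u_l,u_{l+1}),\qquad D(u,u'):=\big||u|-1\big|+|u'-u^2|.
\]

\begin{lemma}[gradient estimate]\label{l:f}
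There is a $C^1$ map $f\colon\cY\to\T$, of the form $f=\theta+f_0$ with $f_0$ real valued and $|f_0|\leq\frac1{40}$, such that for every $j\geq0$
\[
D_i(y)<\tfrac1{10}\quad\forall i<j\qquad\Longrightarrow\qquad|df(y)|\leq C\lambda^j .
\]
\end{lemma}

\begin{proof}
On the compact set $\{D\leq\frac1{10}\}\subset\CC^2$ we have $u\neq0$ and $|u'/u^2-1|<\frac18$. So there is $G\in C_c^\infty(\CC^2)$, with $|G|\leq\frac1{40}$, which equals $\frac1{2\pi}\arg(u'/u^2)$ on that set. Put
\[
f_0:=\sum_{l\geq0}2^{-l-1}G(u_l,u_{l+1}).
\]
Since $|du_l|\leq Cb_*^{l/d}$, the differential of the $l$-th term is bounded by $C\lambda^{l/d}$. Hence $f$ is $C^1$, and the terms with $l\geq jd$ contribute at most $C\lambda^j$ to $df$.

Near a point as in the statement, $u_0,\dots,u_{jd}$ have smooth arguments $2\pi\theta_0,\dots,2\pi\theta_{jd}$, with $\theta_0=\theta$. For $l<jd$, the differential of $G(u_l,u_{l+1})$ is $d\theta_{l+1}-2\,d\theta_l$. The remaining part of $df$ thus telescopes to $2^{-jd}d\theta_{jd}$, whose norm is at most $C\lambda^j$.
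\end{proof}

\subsection{Long loops.}
The next lemma shows that the rate $\lambda^j$ is exact. It will be essential that the two lemmas match up to a constant factor.

\begin{lemma}\label{l:loop}
For every $J\geq0$ there is a loop $c_J\colon\T\to\cY$, whose $\theta$-component is the identity, such that $c_J(0)=(0,0,\dots,0)$, $c_J(\frac12)=(\frac12,0,\dots,0)$, and
\[
\Lip(c_J)\leq C\lambda^{-J},\qquad D_j(c_J(\tau))\leq\tfrac1{100}\quad\forall\tau\in\T,\ \forall j\leq J.
\]
\end{lemma}

\begin{proof}
Fix $i\in\{1,\dots,d\}$ and set $n_j:=2^{jd+i}$. Starting from $c^{-1}\equiv0$, we construct loops $c^j\colon\T\to\R^2$, vanishing at $0$ and $\frac12$, such that
\begin{equation}\label{f:ind}
\Lip(c^j)\leq C_1\frac{n_j}{a_j},\qquad|c^j-c^{j-1}|\leq\frac5{a_j},\qquad\big|\Omega(a_jc^j(\tau))-e^{2\pi \mathrm{i}n_j\tau}\big|\leq8\e_0 .
\end{equation}
Suppose $c^{j-1}$ is given. By \eqref{f:d1}, $\Lip(c^{j-1})\leq n_j/a_j$. For $r\in\Z/n_j\Z$, let $x_r$ be a point of $a_j^{-1}\Z^2$ closest to $c^{j-1}(r/n_j)$, so that $|x_{r+1}-x_r|\leq3/a_j$. During the first fraction $1-\e_0$ of the interval $[r/n_j,(r+1)/n_j]$, let $c^j$ run at constant speed along $x_r+\gamma/a_j$. During the remaining fraction, let it go at constant speed from $x_r$ to $x_{r+1}$, along one horizontal and one vertical segment; there $a_jc^j$ lies on the grid. This gives \eqref{f:ind}. Since $n_j$ is even, $c^j$ vanishes at $0$ and $\frac12$.

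We take $c^J$ as the $y_i$-component of $c_J$. The Lipschitz bound follows from \eqref{f:ind}. For $j\leq J$ we have $a_j|c^J-c^j|\leq5/(b-2)$. By the choice of $b$, it follows that $|u_l(c_J(\tau))-e^{2\pi \mathrm{i}2^l\tau}|\leq10\e_0$ for all $l\leq(J+1)d$, which gives the bound on $D_j$.
\end{proof}

\subsection{Magnification by a flow.}
The map $(v,v')\mapsto(bv-v',v)$ is an automorphism of $\T^2\times\T^2$, whose $j$-th iterate sends $(v,0)$ to $(a_jv,a_{j-1}v)$. We embed its mapping torus in the open unit ball $B_1$ of $\R^{11}$, and extend the suspension vector field. This gives an embedding $\iota\colon\T^2\times\T^2\to B_1$ and a vector field $Z\in C_c^\infty(B_1;\R^{11})$, whose flow $e^{sZ}$ satisfies
\[
e^{jZ}\iota(v,0)=\iota(a_jv,a_{j-1}v).
\]
Choose $\Omega_1,\Omega_2\in C^\infty_c(\R^{11};\CC)$ with $\Omega_1(\iota(v,v'))=\Omega(v)$ and $\Omega_2(\iota(v,v'))=\Omega(v')$. None of these objects depends on $d$.

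We write $\iota_i:=\iota(y_i,0)$ and $\BB_\rho:=(B_\rho)^d$. For $z=(z_1,\dots,z_d)\in(\R^{11})^d$, we set
\[
\Delta(z):=\max\Big\{D\big(\Omega_2(z_d),\Omega_1(z_1)\big),\ \max_{1\leq i<d}D\big(\Omega_1(z_i),\Omega_1(z_{i+1})\big)\Big\}.
\]

\begin{lemma}\label{l:read}
There is $L>0$, independent of $d$, with the following property. If $j\geq1$, $y\in\cY$, $z\in\BB_2$ and $z_i':=e^{jZ}\big(\iota_i+e^{-Lj}(z_i-\iota_i)\big)$, then $|\Delta(z')-D_j(y)|\leq\frac1{100}$.
\end{lemma}

\begin{proof}
At the point $(e^{jZ}\iota_i)_i$ the function $\Delta$ equals $D_j(y)$. By Gronwall's lemma, $|z_i'-e^{jZ}\iota_i|\leq3e^{(\Lip(Z)-L)j}$. It remains to note that the Lipschitz constant of $\Delta$ for the norm $\max_i|z_i|$ is bounded independently of $d$.
\end{proof}

\section{The flow}\label{s:flow}

We regard $\BB_3$ as a subset of the torus $\cZ:=(\R/8\Z)^{11d}$, and we fix $\beta\in C_c^\infty(\BB_2;[0,1])$ with $\beta=1$ on $\BB_1$. We also fix a smooth nondecreasing function $S\colon\R\to[0,1]$, equal to $0$ near $(-\infty,0]$ and to $1$ near $[1,+\infty)$. On $\T^2$, with points $x=(t,s)$, we consider the constant vector field
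\[
\partial:=\partial_t+\alpha\,\partial_s,\qquad\alpha:=\sum_{n\geq1}2^{-n!}.
\]
In the next statement, (b) says that no orbit can avoid the potentials $V_j$ and $1-\beta$ if $y$ violates the gear rule at level $j$, while (c) provides orbits which avoid them if $y$ obeys it.

\begin{proposition}\label{p:flow}
There is $K\geq b$, \emph{independent of $d$}, with the following property. On $\cY\times\T^2\times\cZ$ there are a smooth vector field $X^0$, with $X^0-\partial$ tangent to $\cZ$, and smooth functions $V_j\geq0$ and $\Xi_j$, for $j\geq24$, such that:
\begin{itemize}
\item[(a)] $\sum_jj^r\|V_j\|_{C^r}<+\infty$ for every $r$;
\item[(b)] $|\Xi_j|\leq1$, $|d\Xi_j|\leq CK^j$, and
\[
X^0\Xi_j\geq2^{-j}-V_j-C(1-\beta)\qquad\text{wherever }D_j(y)\geq\tfrac5{100};
\]
\item[(c)] there are a set $I\subset\T^2$ of measure at least $\frac12$, and a Borel map $z_*\colon\cY\times\T^2\to\BB_1$ vanishing on $\cY\times I$, such that
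\[
\int_{\T^2}(X^0w)(y,x,z_*(y,x))\,dx=0\qquad\forall y\in\cY,\ \forall w\in C^1 .
\]
Moreover, if $D_j(y)\leq\frac1{100}$, then $V_j(y,x,z_*(y,x))=0$ for a.e.\ $x$.
\end{itemize}
\end{proposition}

\begin{proof}
{\it Step 1: slow phases.} For $n\geq3$, set $q_n:=2^{n!}$, $q_n':=q_n\sum_{i\leq n}2^{-i!}$, and
\[
\eta_n:=q_n\alpha-q_n'\in[q_n^{-n},2q_n^{-n}],\qquad\varphi_n:=q_ns-q_n't=q_n(s-\alpha t)+\eta_nt .
\]
The integer $q_n'$ is odd, hence coprime to $q_n$. So every point of the annulus $A_n:=\{\varphi_n\notin\Z\}\subset\T^2$ has a unique representative with $0\leq t<q_n$ and $0<\varphi_n<1$. Using this representative, we define
\[
h_n:=\varphi_n+\eta_n\big(q_nS(t)-t\big),\qquad Q_n:=\{0<t<1\}\subset A_n .
\]
The function $q_nS(t)-t$ on $[0,q_n)$ has a smooth $q_n$-periodic extension, so $h_n$ is smooth on $A_n$. Moreover $|h_n-\varphi_n|\leq q_n\eta_n<10^{-3}$, and $\partial h_n=q_n\eta_nS'(t)$ is non-negative and vanishes outside $Q_n$.

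For $j\geq24$, let $n=n(j)\geq3$ be determined by $(n+1)!\leq j<(n+2)!$. Then
\begin{equation}\label{f:sizes}
j\leq q_n^2,\qquad q_n\leq2^j,\qquad\eta_n\geq2^{-j}.
\end{equation}
On $A_n$ we set
\[
r_j:=6j(j+1)\Big(h_n-\frac12-\frac1{j+1}\Big),\qquad E_j:=\{0<r_j<6\}.
\]
The set $E_j$ is contained in $\{\frac13<\varphi_n<\frac23\}$, and has measure $\frac1j-\frac1{j+1}$. The key property is
\begin{equation}\label{f:disj}
E_i\cap E_j\cap Q_{n(j)}=\emptyset\qquad\text{for }24\leq i<j .
\end{equation}
Indeed, if $n(i)=n(j)$, then $E_i$ and $E_j$ are disjoint. If $n':=n(i)<n:=n(j)$, on $Q_n$ we have $|s-\alpha t|<1/q_n$. Hence $|\varphi_{n'}|\leq q_{n'}/q_n+\eta_{n'}<\frac14$, so that $Q_n$ does not meet $E_i$.

\smallskip
{\it Step 2: the vector field.} Let $e_1(r):=S(r-1)-S(r-5)$ and $e_2(r):=S(r-2)-S(r-4)$. We define diffeomorphisms $F_j=F_j(y,x)$ of $(\R^{11})^d$ by
\[
(F_jz)_i:=e^{j\,e_2(r_j)Z}\Big(\iota_i+e^{-Lj\,e_1(r_j)}(z_i-\iota_i)\Big)\qquad\text{if }x\in E_j,
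\]
and $F_j:=\mathrm{id}$ otherwise. They depend smoothly on $(y,x)$, they equal the identity for $x$ outside a compact subset of $E_j$, and they map $\BB_\rho$ into itself for every $\rho\geq1$. Since $e_2=0$ wherever $e_1'\neq0$, the vector field $X_j:=(\partial F_j)\circ F_j^{-1}$ is given on $E_j$ by
\[
(X_j)_i=j\,(\partial r_j)\big[e_2'(r_j)Z(z_i)+L\,e_1'(r_j)(\iota_i-z_i)\big].
\]
It vanishes unless $x\in E_j\cap Q_{n(j)}$.

Choose $T\in C^\infty_c(\BB_3;[0,1])$ such that, on $\BB_2$, $T=0$ where $\Delta\leq\frac3{100}$ and $T=1$ where $\Delta\geq\frac4{100}$. We set
\[
V_j:=S'(r_j-3)\,(\partial r_j)\,T(z)\quad\text{if }x\in E_j,\qquad V_j:=0\quad\text{otherwise}.
\]
For $z\in\BB_3$, the $C^r$ norms of $X_j$ and $V_j$ are at most $C_r\,j(j^2q_n)^{r+1}\eta_n$. Recall that $j\leq q_n^2$ and $\eta_n\leq2q_n^{-n}$. Hence these bounds are summable over $j$, even after multiplication by $j^r$. This proves (a), and shows that $\sum_jX_j$ is smooth. We multiply this sum by a function in $C_c^\infty(\BB_3)$ equal to $1$ on $\BB_2$, and we add $\partial$. The result is our field $X^0$.

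Let $\Gamma_j:=F_{24}\circ\dots\circ F_j$ and $\Gamma_{23}:=\mathrm{id}$. By \eqref{f:disj},
\begin{equation}\label{f:idle}
\Gamma_{j-1}=\mathrm{id}\ \text{ on }E_j\cap Q_{n(j)},\qquad X_i=0\ \text{ on }E_j\text{ for every }i>j .
\end{equation}
The first of these facts and the chain rule give
\begin{equation}\label{f:conj}
(\partial\Gamma_j)\circ\Gamma_j^{-1}=\sum_{i\leq j}(\Gamma_{i-1})_*X_i=\sum_{i\leq j}X_i .
\end{equation}

\smallskip
{\it Step 3: proof of (b).} Let $n=n(j)$ and $\beta_j:=\beta\circ\Gamma_j^{-1}$, a function supported in $\{z\in\BB_2\}$. On $A_n$, with $\varphi_n\in(0,1)$, we set
\[
\Xi_j:=\varphi_n-(1-\beta_j)\,S(r_j)-\beta_j\,S(r_j-3).
\]
This equals $\varphi_n$ where $r_j\leq0$, and $\varphi_n-1$ where $r_j\geq4$. So it extends smoothly across $\{\varphi_n\in\Z\}$, and $|\Xi_j|\leq1$. By \eqref{f:idle} and \eqref{f:conj}, $X^0\beta_j=0$ on $E_j$. Therefore
\[
X^0\Xi_j=\eta_n-(1-\beta_j)\,S'(r_j)\,\partial r_j-\beta_j\,S'(r_j-3)\,\partial r_j .
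\]
Where the second term is non-zero, we have $x\in E_j\cap Q_n$ and $0<r_j<1$. Then $\Gamma_j=\mathrm{id}$, and the term is at most $C(1-\beta)$ in modulus, because $\partial r_j$ is bounded uniformly in $j$. Where the third term is non-zero, we have $\Gamma_j=F_j$, $e_1(r_j)=e_2(r_j)=1$, and $z\in F_j(\BB_2)$. If $D_j(y)\geq\frac5{100}$, Lemma~\ref{l:read} gives $T(z)=1$, so the term is at most $V_j$ in modulus. By \eqref{f:sizes}, the lower bound on $X^0\Xi_j$ follows.

To estimate $d\Xi_j$, we measure tangent vectors by the maximum of the norms of their components in $\theta,x,y_1,\dots,y_d,z_1,\dots,z_d$. By \eqref{f:sizes}, $|dr_i|$ is at most an absolute constant times $i^22^i$. By Gronwall's lemma, for $z\in\BB_2$ the differential of $(y,x,z)\mapsto(y,x,F_i^{-1}z)$ has norm at most $K_0^i$. Here $K_0\geq b$ is independent of $d$, because $F_i$ acts on each $z$-component separately. Near a given $x$, for each $n'\leq n$, at most one factor $F_i$ of $\Gamma_j$ with $n(i)=n'$ differs from the identity. The indices of these factors add up to at most
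\[
j+\sum_{n'<n}(n'+2)!\leq j+2(n+1)!\leq3j .
\]
Hence $|d\beta_j|\leq CK_0^{3j}$, and (b) holds with $K:=K_0^3$.

\smallskip
{\it Step 4: proof of (c).} Let $I:=\T^2\setminus\bigcup_jE_j$. Since $\sum_j|E_j|=\frac1{24}$, we have $|I|\geq\frac12$, and almost every $x$ lies in finitely many sets $E_j$. For such $x$ the sequence $\Gamma_j(y,x)0\in\BB_1$ is eventually constant, and we call $z_*(y,x)$ its limit. For the other $x$ we put $z_*:=0$. We have
\[
\int_{\T^2}\partial\big[w(y,x,\Gamma_j(y,x)0)\big]\,dx=0 .
\]
Using \eqref{f:conj} and letting $j\to+\infty$, we obtain the identity in (c) by dominated convergence. Finally, for a.e.\ $x$ such that $S'(r_j-3)\,\partial r_j\neq0$, \eqref{f:idle} gives $z_*\in F_j(\BB_1)$, with $e_1(r_j)=e_2(r_j)=1$. If $D_j(y)\leq\frac1{100}$, Lemma~\ref{l:read} yields $T(z_*)=0$.
\end{proof}

Since $K$ does not depend on $d$, we can now fix $d$, once and for all, so that \eqref{f:d1} holds and
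\begin{equation}\label{f:d2}
\lambda^2\leq(8K^2)^{-1}.
\end{equation}

\section{The potential}\label{s:pot}

The following proposition collects all that will be used in Section~\ref{s:div}. Part (i) provides competitors, and part (ii) provides measures which bound the energy from below. We set $d_0:=13d+4$.

\begin{proposition}\label{p:pot}
There are $c_0\in(0,1)$ and $C_0>0$ with the following property. For every integer $M\geq1$ there exist a flat torus $\cT$ of dimension $d_0+2M$, having $t,\theta\in\T$ among its coordinates, a smooth vector field $X$ on $\cT$ with
\[
dt(X)=1,\qquad d\theta(X)=0,\qquad|X|\leq C_0,
\]
a smooth function $V\geq0$, and positive numbers $\delta_m\to0$, such that the following holds.
\begin{itemize}
\item[(i)] There are a bounded sequence $(\psi_m)$ in $C^1(\cT)$ and sets $\Sigma_m\subset\cT$, with $|\Sigma_m|\leq\delta_m^{M/7}$ for large $m$, such that $\omega_m:=d\theta+d\psi_m$ satisfies
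\[
c_0|\omega_m|^2+\omega_m(X)-V\leq\delta_m^2-\max\big\{\tfrac12V,\ \delta_m\mathbf 1_{\cT\setminus\Sigma_m}\big\}.
\]
\item[(ii)] There are probability measures $\nu_m$ on $\cT$ such that $V=\delta_m$ and $dV=0$ hold $\nu_m$-a.e., every ball of radius $r$ has measure at most $(2r)^{2M}/\delta_m$, and
\[
\int Xw\,d\nu_m=0\qquad\forall w\in C^1(\cT).
\]
Moreover, for every uniformly convergent sequence of functions $w_m\in C^1(\cT)$,
\begin{equation}\label{f:stiff}
\limsup_{m\to+\infty}\frac1{\delta_m}\int|d\theta+dw_m|^2\,d\nu_m\geq c_0 .
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
{\it Step 1: construction.} Let
\[
\cT:=\cY\times\T^2\times\cZ\times\T\times(\R/8\Z)^{2M},
\]
with points $(y,x,z,\sigma,\mathbf v)$, where $\mathbf v=(v,v')$ and $v,v'\in[-4,4)^M$.

For $0<\mu\leq\frac1{10}$, the Hamiltonian system $\dot v=v'$, $\dot v'=(|v|^2-\mu)v$ preserves the Lebesgue measure and the non-empty open set
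\[
O(\mu):=\Big\{|v|^2<\mu,\ \ \tfrac12|v'|^2+\tfrac\mu2|v|^2-\tfrac14|v|^4<\tfrac18\mu^2\Big\}\subset\{|\mathbf v|^2<2\mu\}.
\]
Starting from $\mu_1:=\frac1{10}$ and $\delta_0:=1$, we choose inductively integers $J_m\geq\max\{24,2^m\}$ so large that
\[
\delta_m:=\lambda^{2J_m}\leq\min\big\{|O(\mu_m)|,\tfrac12\delta_{m-1}\big\},\qquad\text{and we set }\mu_{m+1}:=\delta_m^2 .
\]
Note that $\delta_m$ and $\mu_m$ decay faster than any exponential in $m$.

For $m\geq1$ and $i=1,2,3$, let $\zeta_{m,i}(\sigma):=1-S(2^{m+5}|\sigma-2^{-m}|-i)$. These functions equal $1$ near $2^{-m}$, they have disjoint supports for different $m$, and $\zeta_{m,i+1}=1$ on $\supp\zeta_{m,i}$. We set
\[
\mu(\sigma):=\sum_m\mu_m\zeta_{m,1},\qquad\delta(\sigma):=\sum_m\delta_m\zeta_{m,3},\qquad\kappa_j(\sigma):=1-\sum_{m:\,J_m<j}\zeta_{m,1}.
\]
These are smooth functions, and $\|\kappa_j\|_{C^r}\leq C_rj^r$ because $J_m\geq2^m$.

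Let $H_m\subset\T$ be the half circle $[0,\frac12]$ for even $m$, and $[\frac12,1]$ for odd $m$. Let $\varrho_m\colon\T\to[0,1]$ be smooth, equal to $0$ on $H_m$, and equal to $1$ within distance $\frac1{20}$ from the midpoint of the other half. Let $\Theta_m\colon\T\to\T$ be smooth and of degree one, with $\Theta_m'$ supported within distance $\frac1{40}$ from the same midpoint. We take $\varrho_m$ and $\Theta_m$ depending only on the parity of $m$.

Composing a fixed smooth function on $\CC^{d+1}$ with $(u_{jd},\dots,u_{jd+d})$, we obtain smooth functions $o_j\colon\cY\to[0,1]$ such that
\[
o_j=0\ \text{ on }\{D_j\leq\tfrac5{100}\},\qquad o_j=1\ \text{ on }\{D_j\geq\tfrac1{10}\},\qquad|do_j|\leq Cb^j .
\]
Finally, with $\phi(\mathbf v):=1-S(|\mathbf v|-1)$, we define
\[
X:=X^0+\phi(\mathbf v)\Big[v'\cdot\nabla_v+\big(|v|^2-\mu(\sigma)\big)\,v\cdot\nabla_{v'}\Big]
\]
and $V:=V'+V''$, where
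\begin{gather*}
V':=\sum_{j<24}o_j^2+\sum_{j\geq24}\kappa_j^2V_j+(1-\beta(z))+S(2|\mathbf v|-1),\\
V'':=\sum_m\delta_m\,\zeta_{m,3}(\sigma)\big(1+\varrho_m(\theta)\big).
\end{gather*}
The function $V$ is smooth by Proposition~\ref{p:flow}(a). The field $X$ is bounded independently of $M$, and it leaves $y$ and $\sigma$ unchanged.

\smallskip
{\it Step 2: proof of (i).} Set
\[
\chi:=\sum_{j\geq24}(4K^2)^{-j}\kappa_j^2o_j^2\,\Xi_j,\qquad\cR:=\sum_{j\geq24}(8K^2)^{-j}\kappa_j^2o_j^2 .
\]
We have $|d(\kappa_j^2o_j^2\Xi_j)|\leq CK^j\kappa_jo_j$, so $\chi$ is $C^1$. Proposition~\ref{p:flow}(b) and the Cauchy--Schwarz inequality give
\begin{equation}\label{f:chi}
X\chi\geq\cR-CV',\qquad|d\chi|^2\leq C\Big(\sum_j(4K)^{-j}\kappa_jo_j\Big)^2\leq C\cR .
\end{equation}
We claim that
\begin{equation}\label{f:df}
|df|^2\leq C\big(V'+\cR+\delta(\sigma)\big).
\end{equation}
If $D_j(y)<\frac1{10}$ for all $j$, then $df=0$ by Lemma~\ref{l:f}. Otherwise, let $j$ be the first index with $D_j(y)\geq\frac1{10}$. Then $o_j=1$ and $|df|^2\leq C\lambda^{2j}$. If $j<24$, then $V'\geq1$. If $j\geq24$ and $\kappa_j(\sigma)=1$, then $\cR\geq\lambda^{2j}$ by \eqref{f:d2}. In the remaining case $\sigma\in\supp\zeta_{i,1}$ for some $i$ with $J_i<j$, so $\delta(\sigma)=\delta_i\geq\lambda^{2j}$. This proves \eqref{f:df}.

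Next, let $\ell_m:=1-\sum_{i\leq m}\zeta_{i,2}$, and
\[
\chi_m:=4^{-m}\ell_m^2\,\phi(\mathbf v)\,|v|^2\,v\cdot v',\qquad\cR_m:=4^{-m}\ell_m^2\big(|v|^6+|v|^2|v'|^2\big)\mathbf 1_{\{|\mathbf v|\leq1\}} .
\]
For $|\mathbf v|\leq1$ we have
\[
X(|v|^2\,v\cdot v')=|v|^2|v'|^2+2(v\cdot v')^2+|v|^6-\mu(\sigma)|v|^4,
\]
while $V'\geq1$ for $|\mathbf v|\geq1$. Moreover $\mu(\sigma)\leq\delta_m^2$ wherever $\ell_m\neq0$, and $|d\ell_m|\leq C2^m$. Therefore, with constants independent of $M$,
\begin{equation}\label{f:chim}
X\chi_m\geq\cR_m-\delta_m^2-CV',\qquad|d\chi_m|^2\leq C(\cR_m+V').
\end{equation}
The map $\Theta_m\circ f-\theta$ is null-homotopic, so we may view it as a real function. For $\e\in(0,1)$, we set
\[
\psi_m:=(\Theta_m\circ f-\theta)-\e(\chi+\chi_m),\qquad\text{so that}\quad\omega_m=\Theta_m'(f)\,df-\e\,(d\chi+d\chi_m).
\]
This sequence is bounded in $C^1$. We have $df(X)=0$, and $\varrho_m(\theta)=1$ wherever $\Theta_m'(f)\neq0$, because $|f_0|\leq\frac1{40}$. By \eqref{f:chi}--\eqref{f:chim}, we can fix $\e$ independent of $M$ so that
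\[
\omega_m(X)\leq\delta_m^2+\tfrac14V'-\e(\cR+\cR_m),\qquad|\omega_m|^2\leq C\big(V'+\cR+\cR_m+\delta(\sigma)\varrho_m\big).
\]
Hence, for every sufficiently small $c_0$,
\[
c_0|\omega_m|^2+\omega_m(X)-V\leq\delta_m^2-\Big[\tfrac12V'+V''-\tfrac12\delta(\sigma)\varrho_m+\tfrac\e2\cR_m\Big].
\]
Since $V''\geq\delta(\sigma)$, the bracket is at least $\frac12V+\frac\e2\cR_m$. Let us check that it is at least $\delta_m$ outside
\[
\Sigma_m:=\big\{|\mathbf v|\leq1,\ |v|^6\leq2\cdot4^m\delta_m/\e\big\}.
\]
On $\supp\zeta_{m,2}$ we have $V''-\frac12\delta(\sigma)\varrho_m\geq\delta_m$. On $\supp\zeta_{i,2}$ with $i<m$ we have $\frac12V\geq\frac12\delta_i\geq\delta_m$. Elsewhere $\ell_m=1$, and outside $\Sigma_m$ either $V\geq1$ or $\frac\e2\cR_m\geq\delta_m$. Finally, $|\Sigma_m|$ is at most $(4^m\delta_m)^{M/6}$ times a constant depending on $M$, hence at most $\delta_m^{M/7}$ for large $m$.

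\smallskip
{\it Step 3: proof of (ii).} Let $\nu_m$ be the image of the normalized Lebesgue measure on $H_m\times\T^2\times O(\mu_m)$ under
\[
(\tau,x,\mathbf v)\mapsto\big(c_{J_m}(\tau),\ x,\ z_*(c_{J_m}(\tau),x),\ 2^{-m},\ \mathbf v\big).
\]
The bound on balls follows from $|O(\mu_m)|\geq\delta_m$. The identity $\int Xw\,d\nu_m=0$ follows from Proposition~\ref{p:flow}(c) and from the invariance of the Lebesgue measure on $O(\mu_m)$.

The terms of $V'$ with $j\leq J_m$ vanish $\nu_m$-a.e., by Lemma~\ref{l:loop} and Proposition~\ref{p:flow}(c). Those with $j>J_m$ vanish because $\kappa_j(2^{-m})=0$, and the last two because $z_*\in\BB_1$ and $|\mathbf v|<\frac12$. So $V=\delta_m$ holds $\nu_m$-a.e. Since $V\geq\delta_m$ for $\sigma$ near $2^{-m}$, also $dV=0$ holds $\nu_m$-a.e.

Now let $w_m\to w$ uniformly. For $x\in I$ we have $z_*=0$, so only the component $y$ varies with $\tau$, at speed at most $C\lambda^{-J_m}=C\delta_m^{-1/2}$. We integrate $d\theta+dw_m$ along this curve for $\tau\in H_m$, and we call $\mathcal I_m$ the average of the result over $(x,\mathbf v)\in I\times O(\mu_m)$. Since $|I|\geq\frac12$, the Cauchy--Schwarz inequality gives
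\[
\int|d\theta+dw_m|^2\,d\nu_m\geq c\,\delta_m\,\mathcal I_m^2 .
\]
The endpoints $y^-:=c_{J_m}(0)$ and $y^+:=c_{J_m}(\frac12)$ do not depend on $m$, while $2^{-m}\to0$ and $O(\mu_m)$ shrinks to the origin. Hence
\[
\mathcal I_m=\frac12+\frac{(-1)^m}{|I|}\int_I\big[w(y^+,x,0,0,0)-w(y^-,x,0,0,0)\big]\,dx+o(1).
\]
Thus $\limsup_m\mathcal I_m\geq\frac12$, and \eqref{f:stiff} holds for every $c_0\leq c/4$.
\end{proof}

\section{Divergence}\label{s:div}

\begin{theorem}\label{t:main}
There is an integer $N_0$ with the following property. Let $(\cM,g)$ be a smooth closed connected Riemannian manifold of dimension $N\geq N_0$, and let $P$ be a smooth closed $1$-form. Assume that
\begin{itemize}
\item[(A1)] $\cM$ contains an open set isometric to the flat tube $\T\times(0,1)^{N-1}$;
\item[(A2)] the period of $P$ along the factor $\T$ is not zero.
\end{itemize}
Then there is a smooth function $W<0$ such that \ref{f:E} diverges, and \ref{f:H} diverges for the metric $|W|\,g$.
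\end{theorem}

\begin{corollary}\label{c:torus}
Let $N\geq N_0$ and $P\in\R^N\setminus\{0\}$. There are a smooth potential on the flat torus $\T^N$ for which \ref{f:E} diverges, and a smooth conformally flat metric on $\T^N$ for which \ref{f:H} diverges.
\end{corollary}

\begin{proof}
Take the tube in a coordinate direction along which $P$ has a non-zero component.
\end{proof}

\begin{corollary}\label{c:maps}
Let $\cM$ be a smooth closed connected manifold of dimension $N\geq N_0$, and let $u\colon\cM\to\T$ be smooth and not null-homotopic. For a suitable smooth metric on $\cM$, there are two infinity harmonic maps homotopic to $u$ which do not differ by a rotation.
\end{corollary}

\begin{proof}
Take a loop along which $P:=du$ has a non-zero period. Running twice through it and perturbing, we get an embedded loop with non-zero period and trivial normal bundle. Choose $g$ so that a tubular neighbourhood of this loop is as in (A1), and apply Theorem~\ref{t:main}.
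\end{proof}

\begin{remark}
The restrictions on $P$ and $u$ in the corollaries are necessary. If $P$ is exact, the minimizer of both problems is the solution of $dw=-P$, for all $p$ and $k$.
\end{remark}

The rest of the section is devoted to the proof of Theorem~\ref{t:main}. We may assume that the period in (A2) equals $1$, provided we allow $k$ to range over the multiples of an arbitrary positive number. Indeed, replacing $(P,W,k)$ by $(sP,s^2W,k/s^2)$, with $s\neq0$, multiplies the minimizers of both problems by $s$.

\subsection{Choice of $W$.}
Let $\cT$, $X$, $V$ be given by Proposition~\ref{p:pot}, for an integer $M$ to be fixed shortly. For $a,\kappa\in(0,1)$, consider on $\cT$ the metric
\[
\hat g(\mathbf u,\mathbf u):=\kappa^{-1}\Big[(dt-a\,d\theta)(\mathbf u)^2+|\mathbf u-dt(\mathbf u)X|^2\Big].
\]
It satisfies
\begin{equation}\label{f:dual}
\hat g(\kappa X,\cdot)=dt-a\,d\theta,\qquad\hat g(\kappa X,\kappa X)=\kappa .
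\end{equation}
Since $d\theta(\mathbf u)=d\theta(\mathbf u-dt(\mathbf u)X)$, the bracket is comparable to $|\mathbf u|^2$, with constants depending only on $C_0$. So we can fix $\kappa$ and $c'>0$, depending only on $C_0$, such that
\begin{equation}\label{f:comp}
\hat g(\mathbf u,\mathbf u)\geq2|\mathbf u|^2,\qquad c'|\omega|^2\leq|\omega|_{\hat g}^2\leq|\omega|^2
\end{equation}
for all vectors $\mathbf u$ and covectors $\omega$. We set
\[
a:=\frac{\kappa c_0}3,\qquad c_1:=\frac{a\,c_0\,c'}{16\kappa}\in(0,1),\qquad d_1:=1+\frac{d_0}2,\qquad Q:=\frac{2d_1}{c_1}.
\]
None of these numbers depends on $M$. We now fix $M\geq7Q$. From here on, constants may depend on all the data, but not on $m$, and $o(1)$ refers to $m\to+\infty$.

By Nash's theorem \cite[Theorem~2]{Na}, a smooth closed Riemannian manifold of dimension $n$ has a smooth isometric embedding into any non-empty open subset of a Euclidean space of dimension at least $n(3n+11)/2$. We define $N_0:=1+n(3n+11)/2$, with $n=\dim\cT$. By \eqref{f:comp}, $\hat g-dt^2$ is a Riemannian metric, and we embed it isometrically into $(0,1)^{N-1}$. Adding $t$ as first coordinate, we obtain an isometric embedding of $(\cT,\hat g)$ into the tube in (A1).

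We identify $\cT$ with its image, and vectors on $\cM$ with covectors through $g$. We write $\ell:=N-\dim\cT$ and $\rho:=\dist(\cdot,\cT)$. Let $\cU\Subset\cU'$ be tubular neighbourhoods of $\cT$ in the tube, so small that the nearest point projection $\pi\colon\cU'\to\cT$ satisfies $|d\pi|\leq2$. Let $\zeta\in C_c^\infty(\cU';[0,1])$ be equal to $1$ on $\cU$, and set $\vartheta:=\zeta\,\pi^*d\theta$.

By \eqref{f:dual}, the restriction of $P-a\vartheta-\kappa X$ to the tangent bundle of $\cT$ is $P-dt$, which is exact. Since normal derivatives can be prescribed freely, there is $\Psi\in C^\infty(\cM)$ such that
\[
Y:=P-a\vartheta-d\Psi\qquad\text{equals }\kappa X\text{ at every point of }\cT .
\]
For a large constant $C_*$, we define
\[
U:=a\kappa\,\zeta\,V\circ\pi+C_*(\zeta\rho^2+1-\zeta),\qquad W:=-\tfrac12|Y|^2-U<0 .
\]
Then, for every function $w$,
\begin{equation}\label{f:mane}
\mathcal H[w]:=\tfrac12|P+dw|^2+W=\tfrac12|\xi|^2+Y\cdot\xi-U,\qquad\text{where }\xi:=d(w+\Psi)+a\vartheta .
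\end{equation}
Up to constant factors, both functionals in Theorem~\ref{t:main} have the form
\[
\mathcal F_k(w):=\int_{\cM}\Phi\big(\Lambda\,\mathcal H[w]\big)^k\,d\mathfrak m,
\]
where $\mathfrak m$ is a smooth positive measure. For \ref{f:E} we take $\Phi(h)=e^h$ and $\Lambda=1$. For \ref{f:H} with the metric $|W|g$ we take
\[
\Phi(h)=(1+2h/\kappa)_+^{\kappa/2},\qquad\Lambda=\frac{\kappa}{2|W|},\qquad k=\frac p\kappa .
\]
In both cases $\Phi^k$ is convex and nondecreasing for large $k$, $\Phi(h)\leq e^h$, and $\log\Phi(h)=h+o(h)$ as $h\to0$. Moreover $\Lambda$ is smooth and positive and, by \eqref{f:dual},
\begin{equation}\label{f:Lambda}
|\Lambda-1|\leq C(\rho+V\circ\pi)\qquad\text{in }\cU .
\end{equation}
In both cases the admissible values of $k$ form an arithmetic progression. So we can choose admissible values $k_m$ with
\begin{equation}\label{f:km}
a\kappa\,\delta_m\,k_m=(Q+o(1))\log(1/\delta_m).
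\end{equation}

\subsection{Energy estimates.}

\begin{lemma}[upper bound]\label{l:up}
If $C_*$ is large enough, then $\min\mathcal F_{k_m}\leq\delta_m^{\ell/2+Q+o(1)}$.
\end{lemma}

\begin{proof}
Up to an additive constant, we take as a competitor $w:=-\Psi+a\,\zeta\,\psi_m\circ\pi$. In $\cU$ we have $\xi=a\,\pi^*\omega_m$ and $d\pi(Y)=\kappa X\circ\pi+O(\rho)$. By \eqref{f:comp} and Young's inequality,
\[
\tfrac12|\xi|^2+Y\cdot\xi\leq\big(3a^2|\omega_m|^2+a\kappa\,\omega_m(X)\big)\circ\pi+C\rho^2,
\]
where $C$ does not depend on $C_*$. Outside $\cU$, $\xi$ is bounded uniformly in $m$. Recall that $3a=\kappa c_0$. By Proposition~\ref{p:pot}(i), for $C_*$ large we have $\mathcal H[w]\leq-1$ outside $\cU$, and
\[
\mathcal H[w]\leq a\kappa\Big(\delta_m^2-\max\big\{\tfrac12V,\ \delta_m\mathbf 1_{\cT\setminus\Sigma_m}\big\}\Big)\circ\pi-\rho^2\qquad\text{in }\cU .
\]
We fix such a $C_*$. For large $m$ it follows that, uniformly in $\cU$,
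\[
\Lambda\,\mathcal H[w]\leq C\delta_m^2-(1-o(1))\,a\kappa\,\delta_m\,\mathbf 1_{\cT\setminus\Sigma_m}\circ\pi-c\rho^2 .
\]
Indeed, where $V\circ\pi+\rho^2\leq\sqrt{\delta_m}$ we have $\Lambda=1+o(1)$ by \eqref{f:Lambda}. Elsewhere $\Lambda\,\mathcal H[w]\leq C\delta_m^2-c\sqrt{\delta_m}-c\rho^2$, which is stronger.

We now use $\Phi(h)\leq e^h$, and integrate first along the fibres of $\pi$, which have dimension $\ell$. Since $k_m\delta_m^2\to0$, \eqref{f:km} gives
\[
\mathcal F_{k_m}(w)\leq Ck_m^{-\ell/2}\big(\delta_m^{Q+o(1)}+|\Sigma_m|\big)+Ce^{-ck_m}.
\]
The claim follows, because $k_m\geq1/\delta_m$ and $|\Sigma_m|\leq\delta_m^{M/7}\leq\delta_m^Q$ for large $m$.
\end{proof}

\begin{lemma}[lower bound]\label{l:low}
Let $w_m\in W^{1,2}(\cM)\cap C(\cM)$ converge uniformly. Then, along a subsequence,
\[
\mathcal F_{k_m}(w_m)\geq\delta_m^{\ell/2+d_1+(1-c_1)Q+o(1)} .
\]
\end{lemma}

\begin{proof}
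Let $r:=\sqrt{\delta_m}/\log(1/\delta_m)$. In the flat tube, we denote by a bar the convolution with a standard radial mollifier supported in the ball of radius $r$. Let $\xi_m$ be associated with $w_m$ as in \eqref{f:mane}.

By Proposition~\ref{p:pot}(ii), at $\nu_m$-a.e.\ point $\mathbf x\in\cT$ we have $U=a\kappa\delta_m$ and $dU=0$. By Taylor's formula and Young's inequality, on the ball of radius $r$ around $\mathbf x$,
\[
\mathcal H[w_m]\geq\tfrac14|\xi_m|^2+Y(\mathbf x)\cdot\xi_m-a\kappa\delta_m-Cr^2 .
\]
We average this inequality with the mollifier and use convexity. Since $d\Psi+a\vartheta$ is smooth and the mollifier is even, $\bar\xi_m=\xi_m^0+O(r^2)$, where $\xi_m^0:=d(\bar w_m+\Psi)+a\vartheta$. Integrating with respect to $\nu_m$, we get
\[
\int\mathcal H[w_m]\,d\bar\nu_m\geq\int\Big(\tfrac18|\xi_m^0|^2+\kappa X\cdot\xi_m^0\Big)d\nu_m-a\kappa\delta_m-Cr^2 .
\]
The tangential part of $\xi_m^0$ is $a(d\theta+d\tilde w_m)$, where the smooth functions $\tilde w_m:=a^{-1}(\bar w_m+\Psi)|_{\cT}$ converge uniformly. By Proposition~\ref{p:pot}(ii), the term $X\cdot\xi_m^0$ has zero integral. By \eqref{f:stiff}, \eqref{f:comp} and the definition of $c_1$, along a subsequence we obtain
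\begin{equation}\label{f:mean}
\int\mathcal H[w_m]\,d\bar\nu_m\geq-(1-c_1+o(1))\,a\kappa\delta_m .
\end{equation}
By the bound on the $\nu_m$-measure of balls, and since $N=\ell+d_0+2M$, the density of $\bar\nu_m$ is at most
\[
Cr^{2M-N}/\delta_m=\delta_m^{-\ell/2-d_1+o(1)} .
\]
By \eqref{f:Lambda}, $\Lambda=1+o(1)$ on the support of $\bar\nu_m$. Jensen's inequality, for the probability measure proportional to $\Lambda^{-1}\bar\nu_m$, then gives
\[
\mathcal F_{k_m}(w_m)\geq\delta_m^{\ell/2+d_1+o(1)}\ \Phi\left(\frac{\int\mathcal H[w_m]\,d\bar\nu_m}{\int\Lambda^{-1}\,d\bar\nu_m}\right)^{k_m}.
\]
By \eqref{f:mean} and \eqref{f:km}, the last factor is at least $\delta_m^{(1-c_1)Q+o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The choice of $C_*$ in Lemma~\ref{l:up}, and hence of $W$, is the same for the two problems. Suppose that one of them does not diverge. Then the minimizers of $\mathcal F_{k_m}$ converge uniformly, and Lemmas~\ref{l:up} and~\ref{l:low} give, along a subsequence,
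\[
\delta_m^{\ell/2+d_1+(1-c_1)Q+o(1)}\leq\min\mathcal F_{k_m}\leq\delta_m^{\ell/2+Q+o(1)} .
\]
Since $\delta_m\to0$, this forces $c_1Q\leq d_1$, whereas $c_1Q=2d_1$.
\end{proof}

\end{document}
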